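\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thetable}{\Roman{table}}
\newcommand{\als}{\alpha_s}
\newcommand{\aus}{\alpha_{us}}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\SdS}{{\bf S}_1\!\cdot{\bf S}_2}
\begin{document}

\title{Ultrasoft Gluons and the Hyperfine Splittings\\ of Heavy Quarkonia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The leading contribution of ultrasoft gluons to the hyperfine splittings of weakly coupled heavy quarkonia is calculated, without expanding in $\LQ/mv^2$. For all states with $l\ge1$ and all quark masses it reduces to two gluonic spectral functions, integrated against kernels which are given explicitly. When $\LQ\sim mv^2$ it is of the same order as the recently obtained $O(m\als^6)$ term of the $P$-wave splitting, and it completes that order. In perturbation theory it is the entire ultrasoft part of the $O(m\als^7)$ term. We evaluate this part, including the non-logarithmic piece, for the $1P$ level and for the $2S/1S$ ratio of hyperfine splittings divided by leptonic widths. We also correct the published gluon condensate coefficient of the $P$-wave splitting. The hard, soft and potential contributions of order $m\als^7$ are not calculated.
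\end{abstract}

\section{Introduction}

The hyperfine splittings of a heavy quarkonium probe QCD at the quark mass $m$, at the relative momentum $mv$, and at the binding energy $mv^2$, which is called the ultrasoft scale. The difference $\Delta M_p$ between the center of gravity of the $^3P_J$ levels and the $^1P_1$ level is particularly sensitive to small effects, because the Fermi contact interaction does not contribute to it. The measured values are $-0.08\pm0.13$ MeV for the $1P$ level of charmonium and $0.57\pm0.84$ MeV for that of bottomonium (see Ref.~\cite{EMPP}, whose sign convention is opposite).

Chen and Oakes \cite{CO} calculated these splittings from the leading-logarithmic spin-spin potential of Ref.~\cite{CKO}. Their $\Delta M_p$ was too large in magnitude, and they named four effects that a reliable calculation would need. These were the iterated spin-orbit and tensor forces, operators of higher dimension, the two-loop potential, and the color-octet $S$-wave component of the state.

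Much of this has since been done in potential NRQCD \cite{pNRQCD}. The $S$-wave splittings are known with next-to-leading logarithms \cite{NLL,PPSS}, and the two-loop Hamiltonian is available \cite{SU}. The leading $O(m\als^5)$ term of $\Delta M_p$ \cite{TY} was improved by the renormalization group in Ref.~\cite{PPS}. The best present result is that of Escario, Maier, Peset and Pineda \cite{EMPP}, who obtained the $O(m\als^6)$ term. It accounts for the first three effects on the list. It omits the octet component and all other ultrasoft effects.

Only parts of the ultrasoft contribution are known. Its chromomagnetic divergence enters the running of the $S$-wave splitting \cite{PPSS} and was noted for $P$-waves in Ref.~\cite{PPS}. The logarithm in the octet component is the known evolution of the octet matrix element \cite{BBL}. On the nonperturbative side, the method of Voloshin and Leutwyler \cite{VL} gives the gluon condensate term \cite{TY,Vol,Pin}, which applies when $\LQ\ll mv^2$. The spin splittings of the $n=1,2$ levels have also been studied in background fields of finite correlation time \cite{KDB}. The chromomagnetic mechanism used below is the one of those papers, which, however, neglected the spin-dependent octet potential (see Ref.~\cite{Pin}).

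Here we obtain the whole leading ultrasoft term. We show that just two mechanisms contribute, and we calculate their kernels for arbitrary $n$, $l$ and gluon energy. For $\LQ\sim mv^2$ this removes an uncertainty in Ref.~\cite{EMPP} which is as large as the last order calculated there. For $\LQ\ll mv^2$ it gives the ultrasoft term of the next order, Eqs.~(\ref{pM}) and (\ref{pE}), with the two Bethe-type logarithms that no renormalization group argument can supply. Such logarithms were calculated for the spin-independent energies and the wave functions in Ref.~\cite{KP}. To our knowledge they have not been calculated for the hyperfine splittings.

The formulas are derived in Sec.~II and evaluated in Sec.~III. In Sec.~IV we take their nonperturbative limits, compare with earlier results, and state what remains open.

\section{Calculational methods}

We assume $mv\gg\LQ$, so that $\als\equiv\als(mv)\sim v$, and we allow any $\LQ\lesssim mv^2$. The quark and antiquark have masses $m_{1,2}$ and reduced mass $m_r$. The leading singlet and octet Hamiltonians are
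\begin{equation}
h_s=\frac{{\bf p}^2}{2m_r}-\frac{C_F\als}{r},\qquad
h_o=\frac{{\bf p}^2}{2m_r}+\gamma\,\frac{C_F\als}{r},\qquad
\gamma=\frac1{N_c^2-1}.
\end{equation}
Let $\psi$ be an eigenfunction of $h_s$ with quantum numbers $n,l$ and energy $E_n=-m_rC_F^2\als^2/2n^2$, so that the $1P$ level has $n=2$. Angular brackets around quark operators denote averages in $\psi$. We write
\begin{equation}
H=h_o-E_n\ge|E_n|,\qquad \Delta V=h_o-h_s .
\end{equation}

Ultrasoft fields turn the singlet into an octet of color $a$ through the dipole couplings \cite{pNRQCD,PPS}
\begin{equation}
V_{so}^a=-\frac1{\sqrt{2N_c}}\left[{\bf r}\cdot g_s{\bf E}^a+
\Big(\frac{c_1{\bf S}_1}{m_1}-\frac{c_2{\bf S}_2}{m_2}\Big)\cdot g_s{\bf B}^a\right].
\label{vso}
\end{equation}
Here $c_i=1+O(\als)$ is the chromomagnetic Wilson coefficient. The tree-level spin-dependent potentials consist of spin-orbit terms, a tensor term, and contact terms $D_{s,o}\,\delta^3({\bf r})\,\SdS$ with
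\begin{equation}
D_s=\frac{8\pi C_F\als}{3m_1m_2},\qquad
D_o=-\gamma D_s+\delta_f\,\frac{\pi\als}{m^2}.
\label{D}
\end{equation}
The last term is annihilation into one gluon, with $\delta_f=1$ for equal flavors of mass $m$ and $\delta_f=0$ otherwise. It is the positronium potential $\pi\alpha\,{\bf S}^2\delta^3({\bf r})/m^2$ times the color factor $1/2$, and it corresponds to $f_8(^3S_1)=-\pi\als$ in the notation of Ref.~\cite{BBL}.

The gluons enter through the correlation function
\begin{equation}
\langle0|\,g_sB^a_i(\tau)\,\Phi_{ab}(\tau,0)\,g_sB^b_j(0)\,|0\rangle
=\frac{\delta_{ij}}3\int d\omega\,\rho_B(\omega)\,e^{-\omega\tau},
\label{rho}
\end{equation}
where $\tau$ is Euclidean time and $\Phi$ is the adjoint Wilson line. We define $\rho_E$ in the same way from the Hermitian chromoelectric field. Thus $\omega$ is the energy of the light fields in the presence of a static octet source. The mixed correlation function vanishes by parity.

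If $\delta H$ is the effective Hamiltonian on the $4(2l+1)$ states of a level, the hyperfine splitting is
\begin{equation}
\Delta_{nl}=\frac{4}{3(2l+1)}\,{\rm Tr}\,\big[\SdS\;\delta H\big].
\label{def}
\end{equation}
For equal masses this is the triplet center of gravity minus the singlet energy, so $\Delta_{n1}=\Delta M_p$. For unequal masses it is the same combination of diagonal elements in the $LS$ basis. A term which is linear in the spins, or is a traceless tensor in them, drops out of the spin trace. This remains true whatever spin-independent operators stand on either side of it.

We first find the terms that can contribute. In units of $m$ we count $r\sim1/v$, $H\sim\omega\sim v^2$ and $g_sE\sim g_sB\sim v^4$. Gauge invariance allows the ultrasoft gluons to appear only through field strengths and covariant derivatives. Each spin brings a factor $1/m_i$, and each exchange between the quarks brings a factor $\als$. The vertices therefore have the following orders.
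\begin{itemize}
\item The electric dipole is of order $v^3$.
\item The magnetic dipole and the tree-level spin-dependent potentials are of order $v^4$.
\item Any other vertex with one spin is at most of order $v^5$.
\item A vertex with both spins and one field strength is at most $\als g_sF/(m^2r)\sim v^6$. A color-singlet vertex with both spins and two field strengths, or with light quarks, is at most of order $v^7$.
\end{itemize}
Energy denominators are of order $v^2$. A term with vertices of orders $v^{k_1},v^{k_2},\dots$ is thus of order $v^N$, where $N=2+\sum_i(k_i-2)$. It must contain both spins, and by color neutrality it cannot contain just one field strength. The smallest value is then $N=6$, and it is reached in exactly two ways. One is two magnetic dipoles. The other is two electric dipoles with one insertion of a tree-level two-spin potential. If the ultrasoft scale is perturbative, contracting the fields costs a further factor $\aus\equiv\als(\mu)$ with $\mu\sim mv^2$. The same two terms are then the only ultrasoft contributions of order $m\als^7$.

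Second-order perturbation theory in the magnetic dipole gives
\begin{equation}
\delta H=-\frac1{6N_c}\Big(\frac{c_1{\bf S}_1}{m_1}-\frac{c_2{\bf S}_2}{m_2}\Big)^2
\int d\omega\,\rho_B(\omega)\,\Big\langle\frac1{H+\omega}\Big\rangle .
\end{equation}
Only the cross term survives in Eq.~(\ref{def}). For every $l$ we obtain
\begin{equation}
\Delta^M_{nl}=\frac{c_1c_2}{3N_c\,m_1m_2}\int d\omega\,\rho_B(\omega)\,K_{nl}(\omega),
\qquad K_{nl}(\omega)=\Big\langle\frac1{H+\omega}\Big\rangle .
\label{DM}
\end{equation}

The electric dipole gives the singlet the self-energy $-(6N_c)^{-1}\int d\omega\,\rho_E\,r^i(H+\omega)^{-1}r^i$. The resulting energy shift must be varied to first order in the spin-dependent potentials. The spin-orbit and tensor terms drop out of the trace in both color channels, which leaves the contact terms.

For $l\ge1$ the singlet contact term annihilates $\psi$, so it changes neither $\psi$ nor $E_n$. The octet contact term changes the resolvent by $-(H+\omega)^{-1}D_o\delta^3({\bf r})\,\SdS\,(H+\omega)^{-1}$. It acts only if $r^i\psi$ has an $S$-wave part, that is, only for $l=1$. Define $A_n$ by
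\begin{equation}
\Big[\frac1{H+\omega}\,r^i\psi\Big]_{{\bf r}=0}=A_n(\omega)\,\frac{\nabla^i\psi(0)}{m_r}.
\label{Adef}
\end{equation}
Then
\begin{equation}
\Delta^E_{nl}=\delta_{l1}\,\frac{D_o}{6N_c}\,\frac{|\nabla\psi(0)|^2}{m_r^2}
\int d\omega\,\rho_E(\omega)\,A_n(\omega)^2\qquad(l\ge1),
\label{DE}
\end{equation}
where $|\nabla\psi(0)|^2=(n^2-1)(m_rC_F\als)^5/3\pi n^5$. This is the octet $S$-wave effect anticipated in Ref.~\cite{CO}. The full leading ultrasoft contribution is $\Delta^{us}=\Delta^M+\Delta^E$.

For $l=0$ only the singlet contact term acts. To first order it shifts the level by $D_sZ_n\,\SdS$, where $Z_n$ is the residue of the singlet Green function at ${\bf r}={\bf r}'=0$. Hence $\Delta^E_{n0}=D_s\,\delta Z_n$, with $\delta Z_n$ the chromoelectric correction studied in Refs.~\cite{KP,BKP}. The leptonic width $\Gamma_n$ is proportional to the same residue. As in the condensate approach \cite{Vol}, the electric term therefore cancels in $\Delta_{n0}/\Gamma_n$, and only $\Delta^M_{n0}$ remains.

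We now calculate the kernels, using Coulomb units $m_r=C_F\als=1$ and writing $b=1/n$, $\xi=n\gamma$. The octet spectrum is purely continuous. With $\eta=\gamma/k$, its reduced radial functions, normalized to $\delta(k-k')$, are
\begin{align}
u_k&=\sqrt{2/\pi}\;C_l\,(kr)^{l+1}e^{-ikr}\,{}_1F_1(l+1-i\eta;2l+2;2ikr),\nonumber\\
C_l^2&=\frac{4^l}{[(2l+1)!]^2}\,\frac{2\pi\eta}{e^{2\pi\eta}-1}\prod_{j=1}^l(j^2+\eta^2).
\end{align}
The singlet radial function is $R={\cal N}r^le^{-br}\,{}_1F_1(l+1-n;2l+2;2br)$, with
\begin{equation}
{\cal N}^2=\frac{4^{l+1}b^{2l+4}(n+l)!}{(n-l-1)!\,[(2l+1)!]^2}.
\end{equation}
Since $H\psi=(1+\gamma)\psi/r$, the overlap is $\langle k|\psi\rangle=2(1+\gamma)\langle k|r^{-1}|\psi\rangle/(k^2+b^2)$. The last matrix element is an instance of the standard integral \cite{LL}
\begin{multline}
\int_0^\infty dr\,e^{-sr}r^{c-1}\,{}_1F_1(a;c;qr)\,{}_1F_1(a';c;q'r)\\
=\frac{\Gamma(c)\,s^{a+a'-c}}{(s-q)^a(s-q')^{a'}}\;
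{}_2F_1\Big(a,a';c;\frac{qq'}{(s-q)(s-q')}\Big),
\end{multline}
with $c=2l+2$, $s=b+ik$, $q=2ik$ and $q'=2b$. Setting $k=b\tan\theta$, its modulus is $(2l+1)!\,(b^2+k^2)^{-l-1}e^{2\eta\theta}|F|$, where $F$ is the polynomial
\begin{equation}
F={}_2F_1\big(l+1-n,\;l+1-i\eta;\;2l+2;\;1-e^{4i\theta}\big).
\end{equation}
The probability distribution of $H=|E_n|/\cos^2\theta$ in the state $\psi$ is therefore
\begin{equation}
dP_{nl}=(1+\gamma)^2\,\frac{2n}{\pi}\,\frac{4^{l+1}(n+l)!}{(n-l-1)!\,[(2l+1)!]^2}\,
\sin^{2l+2}\!2\theta\,\cos^2\!\theta\;W\,|F|^2\prod_{j=1}^l(j^2+\eta^2)\,d\theta,
\label{dP}
\end{equation}
where $0<\theta<\pi/2$, $\eta=\xi\cot\theta$ and
\begin{equation}
W=\frac{2\pi\eta\,e^{4\eta\theta}}{e^{2\pi\eta}-1}.
\end{equation}
The magnetic kernel is $K_{nl}(\omega)=\int dP_{nl}/(H+\omega)$.

We also need the third moment of this distribution. From $H\psi=\Delta V\psi$ and $(h_s-E_n)\psi=0$ we have, for $l\ge1$,
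\begin{equation}
\langle H^3\rangle=\langle\Delta V\,H\,\Delta V\rangle
=\langle\Delta V^3\rangle+\tfrac12\langle(\nabla\Delta V)^2\rangle .
\end{equation}
The hydrogenic values of $\langle r^{-3}\rangle$ and $\langle r^{-4}\rangle$ then give
\begin{equation}
\langle H^3\rangle=\frac{2(1+\gamma)^2}{n^3\,l(l+1)(2l+1)}
\left[1+\gamma+\frac{3n^2-l(l+1)}{n^2(2l-1)(2l+3)}\right].
\label{H3}
\end{equation}

For the electric kernel let $\kappa^2=b^2+2\omega$ and $\nu=\gamma/\kappa$. If $(H+\omega)\chi=f$ in the $S$-wave, then $\chi(0)=\int dr\,r\,y(r)f(r)$. Here $y$ is the decaying solution of $-y''/2+(\gamma/r+\kappa^2/2)\,y=0$ with $y(0)=2$. Substitution shows that
\begin{equation}
y(r)=2\nu\int_0^1dt\,t^{\nu-1}e^{-sr},\qquad s=\kappa\,\frac{1+t}{1-t}.
\end{equation}
This representation of the Coulomb Green function is standard, and related octet amplitudes occur in quarkonium decays \cite{octet}. In our case $f=rR$, and $A_n=\chi(0)/3R'(0)$ because the $S$-wave part of $r^i\psi$ is $f\,\nabla^i\psi(0)/3R'(0)$. For $l=1$,
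\begin{equation}
\int_0^\infty dr\,r^2R\,e^{-sr}=6R'(0)\,\frac{(s-b)^{n-2}}{(s+b)^{n+2}}.
\end{equation}
With $z=(\kappa-b)/(\kappa+b)$, so that $\nu=\xi(1-z)/(1+z)$, this gives
\begin{equation}
A_n=\frac{4\,\phi_n(z)}{(\kappa+b)^4}=\frac{z^2\phi_n(z)}{\omega^2},\qquad
\phi_n(z)=\nu\int_0^1dt\;t^{\nu-1}\,\frac{(1-t)^4(z+t)^{n-2}}{(1+zt)^{n+2}}.
\label{An}
\end{equation}
At large $\omega$ we have $\phi_n\to1$ and $A_n\to1/\omega^2$, which also follows directly from Eq.~(\ref{Adef}).

The integrals (\ref{DM}) and (\ref{DE}) diverge in the ultraviolet, where
\begin{equation}
\rho_E=\rho_B=\frac{2\aus}{\pi}(N_c^2-1)\,\omega^3 .
\label{rhop}
\end{equation}
With Eq.~(\ref{rhop}), an upper limit $\lambda\gg|E_n|$ and $l\ge1$, we find, up to terms that vanish as $\lambda\to\infty$,
\begin{align}
\int_0^\lambda d\omega\,\omega^3K_{nl}&=\frac{\lambda^3}3-\frac{\lambda^2}2\langle H\rangle
+\lambda\langle H^2\rangle-\langle H^3\rangle\ln\frac{\lambda}{k_M},\label{cutM}\\
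\int_0^\lambda d\omega\,\omega^3A_n^2&=\ln\frac{\lambda}{k_E}.
\end{align}
The two Bethe logarithms are
\begin{align}
\ln\frac{k_M}{|E_n|}&=\frac1{\langle H^3\rangle}\int dP_{nl}\,H^3\ln\frac1{\cos^2\theta},\label{kM}\\
\ln\frac{k_E}{|E_n|}&=\ln4+\int_0^1dz\,\frac{2-z^3(1+z)\,\phi_n(z)^2}{1-z}.\label{kE}
\end{align}
In the second we used $\omega=4z|E_n|/(1-z)^2$. Every term that depends on $\lambda$ is the expectation value of a potential, namely a constant, $\Delta V$, $\Delta V^2$, $\Delta V^3+(\nabla\Delta V)^2/2m_r$, or $p^i\delta^3({\bf r})p^i$. The divergences therefore only renormalize the singlet potential.

The potentials are normally calculated in $d=3-2\epsilon$ space dimensions, so we convert to that regularization. The region $\omega>\lambda$ cancels the powers of $\lambda$. In the logarithmic term, the gluon phase space supplies the factor $[1+\epsilon(2-2\ln2)](\mu/\omega)^{2\epsilon}$, with $\mu$ the $\overline{\rm MS}$ scale. The angular average, which is $2/3$ in three dimensions, becomes
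\begin{equation}
\frac{d-1}{d}\simeq\frac23\Big(1-\frac\epsilon3\Big)\ \ \text{(electric)},\qquad
\frac2d\simeq\frac23\Big(1+\frac{2\epsilon}3\Big)\ \ \text{(magnetic)}.
\end{equation}
For the magnetic case we have continued ${\bf S}\cdot{\bf B}$ to $\frac12S^{ij}F^{ij}$ and $\SdS$ to $\frac12S_1^{ij}S_2^{ij}$. The net effect is to replace $\ln\lambda$ by $1/2\epsilon+\ln(\mu/2)+C$, with $C=5/6$ for the electric term and $C=4/3$ for the magnetic term. We subtract each pole together with the $d$-dimensional operator that multiplies it. In physical units the ultrasoft contribution of order $m\als^7$, for all $n$ and all $l\ge1$, is then the sum of
\begin{align}
\Delta^M_{nl}&=\frac{4C_F\aus}{3\pi}\,\frac{\langle H^3\rangle}{m_1m_2}
\left[\ln\frac{2k_M}{\mu}-\frac43\right],\label{pM}\\
\Delta^E_{nl}&=\delta_{l1}\,\frac{2C_F\aus}{3\pi}\,D_o\,\frac{|\nabla\psi(0)|^2}{m_r^2}
\left[\ln\frac{\mu}{2k_E}+\frac56\right].\label{pE}
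\end{align}
The constants $4/3$ and $5/6$ depend on the subtraction scheme, while $k_M$ and $k_E$ do not. For equal masses the coefficient of $\ln\mu$ in $\Delta^E/D_o$ is $8C_F\aus|\nabla\psi(0)|^2/3\pi m^2$, which is the known evolution of the octet matrix element \cite{BBL}.

\section{Numerical results}

We now set $N_c=3$, so that $\gamma=1/8$. Each constant below was evaluated by hand in two ways, by expanding in $\gamma$ and by a short quadrature of the exact integrand.

For the $1P$ level $\xi=1/4$ and $F=1$. With $x=\tan\theta$, Eq.~(\ref{dP}) becomes
\begin{equation}
H^3dP_{21}=\frac{(1+\gamma)^2}{3\pi}\,p(x)\,dx,\qquad
p(x)=\frac{x^2(x^2+\xi^2)}{(1+x^2)^3}\,W .
\end{equation}
Equation (\ref{H3}) gives $\langle H^3\rangle=351/4096$ and the sum rule $\int p\,dx=\pi(3+\xi)/16=0.6381$.

Put $u=4\theta-\pi$ and $L=-2\ln\cos\theta$. Then $W=1+\eta u+\eta^2(u^2/2-\pi^2/6)+\dots$. Using $L=2\ln2+2\sum_{j\ge1}(-1)^j\cos(2j\theta)/j$, the integrals over $0<\theta<\pi/2$ that we need are
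\begin{align}
\int d\theta\,L\sin^4\theta&=\frac\pi{16}\Big(\frac92+6\ln2\Big),\nonumber\\
\int d\theta\,L\,u\sin^3\theta\cos\theta&=\frac\pi{16}(10\ln2-4),\nonumber\\
\int d\theta\,L\,\Big(1+\frac{u^2}2-\frac{\pi^2}6\Big)\sin^2\theta\cos^2\theta&=\frac\pi{16}\big(\zeta(3)-1\big).
\end{align}
Hence
\begin{equation}
\ln\frac{k_M}{|E_2|}=\frac{\frac92+6\ln2+(10\ln2-4)\,\xi+(\zeta(3)-1)\,\xi^2+O(\xi^3)}{3+\xi}\simeq2.894 .
\end{equation}
The trapezoidal rule in $\ln x$, with the nodes of Table I, gives $0.6380$ for the sum rule and $1.846$ for $\int p\ln(1+x^2)\,dx$. This confirms the result.

For the electric constant, Eq.~(\ref{An}) gives
\begin{equation}
\phi_2(z)=\frac{24\;{}_2F_1(4,\nu;5+\nu;-z)}{(1+\nu)(2+\nu)(3+\nu)(4+\nu)},
\end{equation}
and Eq.~(\ref{kE}) becomes
\begin{equation}
\ln\frac{k_E}{|E_2|}=\ln4+\frac{47}{12}+\xi\int_0^1dz\,z^3\,\frac{1-\phi_2^2}{\nu}\simeq5.60 .
\end{equation}
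To first order in $\xi$ the last term is $(211/72-\pi^2/6)\,\xi=0.32$. For the full term we used the two-point Gauss rule with weight $4z^3$. Its nodes are $z=0.5299$ and $0.8987$, with weights $0.2676$ and $0.7324$. At these nodes $(1-\phi_2^2)/\nu$ equals $3.983$ and $5.043$, which gives $0.297$.

Inserting these values into Eqs.~(\ref{pM}) and (\ref{pE}), with $\ell=\ln(\mu/|E_2|)$, we obtain
\begin{equation}
\Delta^{us}_{21}=\frac{m_r^3\,C_F^7\als^6\aus}{9216\,\pi\,m_1m_2}
\Big[1053\,(2.253-\ell)+(144\,\delta_f-64)\,(\ell-5.46)\Big].
\end{equation}
The first term is magnetic and the second is electric. For the two flavor cases,
\begin{equation}
\Delta^{us}_{21}=-\frac{m_r^3\,C_F^7\als^6\aus}{9216\,\pi\,m_1m_2}\times
\begin{cases}973\,(\ell-1.99), & \text{equal flavors},\\[2pt]
1117\,(\ell-2.44), & \text{different flavors}.\end{cases}
\label{final}
\end{equation}

For $S$-waves $\langle H^3\rangle$ diverges, but the divergence is proportional to $|\psi(0)|^2$. It cancels in the double ratio
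\begin{equation}
{\cal R}=\frac{\Delta_{20}/\Gamma_2}{\Delta_{10}/\Gamma_1},
\end{equation}
from which the electric term is also absent. In terms of the octet momentum $k$, Eq.~(\ref{dP}) gives $n^3H^3dP_{n0}=(4/\pi)(1+\gamma)^2f_n\,dk$, where
\begin{equation}
f_1=\frac{k^2}{1+k^2}\,W,\qquad f_2=\frac{4k^2(1+4\gamma-4k^2)^2}{(1+4k^2)^3}\,W ,
\end{equation}
and $W$ is taken at $\theta=\arctan nk$.

Both functions behave as $1+\pi\gamma/k+O(k^{-2})$ at large $k$. The $1/k$ term equals the logarithmic divergence of $\langle V_o\,\Delta V^2\rangle$, where $V_o=\gamma/r$. Together with the prefactor in Eq.~(\ref{pM}), it reproduces the ultrasoft anomalous dimension in Eq.~(34) of Ref.~\cite{PPSS}.

The differences
\begin{equation}
I_j=\frac4\pi\int_0^\infty dk\,\Big[f_2\,\ln^j\big(k^2+\tfrac14\big)-f_1\,\ln^j\big(k^2+1\big)\Big],\qquad j=0,1,
\end{equation}
converge. Equations (\ref{cutM}) and (\ref{pM}) therefore apply to $8\Delta^M_{20}-\Delta^M_{10}$, with $\langle H^3\rangle$ replaced by $(1+\gamma)^2I_0$ and $\ln(k_M/|E_1|)=I_1/I_0$. Expanding $W$ as before gives
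\begin{align}
I_0&=-\tfrac12+(4\ln2-3)\,\gamma+O(\gamma^2)\simeq-0.528,\nonumber\\
I_1&=4\ln2-\tfrac{17}4+(12\ln^22-8\ln2-1)\,\gamma+O(\gamma^2)\simeq-1.575 .
\end{align}
The nodes of Table I give $-0.528$ and $-1.576$, so that $I_1/I_0\simeq2.98$. Dividing by the leading splitting $\Delta_{10}=8C_F^4\als^4m_r^3/3m_1m_2$, we find
\begin{equation}
\frac{\delta{\cal R}^{us}}{{\cal R}}=0.106\;C_F^3\als^2\aus\left[\ln\frac{\mu}{|E_1|}-2.34\right].
\label{Rfinal}
\end{equation}

We note the following properties of these results.
\begin{itemize}
\item The magnetic term dominates the logarithm. For the $1P$ level with equal flavors, its coefficient exceeds that of the octet $S$-wave term in the ratio $1053:80$. For $l\ge2$ it is the only term.
\item Annihilation reverses the sign of the octet $S$-wave term, since $D_o=5\pi\als/9m^2$ for equal flavors and $D_o=-4\pi\als/9m_1m_2$ otherwise.
\item The ultrasoft term is not small. The leading $1P$ splitting is $(\beta_0/2-21/4)\,mC_F^4\als^5/288\pi$, with $\beta_0=11-2n_f/3$ \cite{TY}. For $n_f=3$ and equal flavors, the ratio of Eq.~(\ref{final}) to it is $(973/81)\,\als\aus\,(\ell-1.99)$.
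\item The logarithm alone is a poor guide to this term. For $\mu=m_rC_F\als$ and $\als=0.4$ we have $\ell=2.71$, and the constant removes about three quarters of it.
\end{itemize}

\section{Discussion and Conclusions}

Equations (\ref{DM}) and (\ref{DE}) hold for the exact spectral functions. Their nonperturbative part is obtained by replacing $\rho$ with $\delta\rho=\rho-\rho^{\rm pert}$. As with any power correction, this separation depends on how the perturbative series is truncated. For $\LQ\sim mv^2$ the result is of order $mv^6$. By the counting of Sec.~II, adding it to the result of Ref.~\cite{EMPP} gives $\Delta M_p$ with an error of order $mv^7$.

When $\LQ\ll mv^2$ the kernels may be taken at $\omega=0$, and $\int d\omega\,\delta\rho_B=-\int d\omega\,\delta\rho_E=\pi\langle\als G^2\rangle$. Equation (\ref{An}) gives, in Coulomb units,
\begin{equation}
A_n(0)=\frac{6n^4\xi}{\prod_{j=-2}^{2}(n+\xi+j)} .
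\end{equation}
For $K_{nl}(0)$ we use the Sturmian method, as in Ref.~\cite{Vol}. The Sturmian functions at energy $E_n$ obey $Hs_j=(j+\xi)s_j/nr$ and $\langle s_j|r^{-1}|s_{j'}\rangle=\delta_{jj'}$, so that $H^{-1}=\sum_jn|s_j\rangle\langle s_j|/(j+\xi)$. Also $\psi=s_n/n$. By the Laguerre recurrence the only nonzero overlaps with $s_n$ are $\langle s_n|s_n\rangle=n^2$ and $\langle s_n|s_{n\pm1}\rangle^2=n^2(n\mp l)(n\pm l\pm1)/4$. Therefore
\begin{equation}
K_{nl}(0)=n\left[\frac{n^2}{n+\xi}+\frac{(n-l)(n+l+1)}{4(n+1+\xi)}+\frac{(n+l)(n-l-1)}{4(n-1+\xi)}\right].
\end{equation}
For the $1P$ level $K_{21}(0)=488/117$ and $A_2(0)=8192/3315$. With equal flavors the condensate term is
\begin{equation}
\Delta^{us}_{21}=\frac{\pi\langle\als G^2\rangle}{m^3C_F^2\als^2}
\left[\frac{976}{1053}-\frac{524288}{59341815}\right].
\label{cond}
\end{equation}
The first term agrees with Ref.~\cite{TY}. If annihilation is dropped, our electric term agrees for all $n$ with Eqs.~(3.2) and (3.3) in the preprint version of Ref.~\cite{Pin}.

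That paper also finds that the octet spin-orbit and tensor potentials shift the center of gravity, by $+0.0015$ in the units of Eq.~(\ref{cond}). The spin trace in Eq.~(\ref{def}) excludes such a shift. The discrepancy can be seen most simply at $l=0$. There the angular factor of the tensor term is the $S$-wave average of $\hat r^iS_{12}(\hat r)\hat r^i=S_{12}(\hat r)$, which vanishes, whereas Table 2 of Ref.~\cite{Pin} gives $-4/5$.

The revised electric coefficient given in Ref.~\cite{PPS} is $-79139056/1437897825=-0.0550$. We recover that number if we keep the spurious shift and make the annihilation term four times larger than in Eq.~(\ref{D}). We conclude that it should be replaced by the second term of Eq.~(\ref{cond}), which is $-0.0088$.

In the opposite limit, where the relevant $\omega$ is much larger than $mv^2$, we have $K_{nl}\to1/\omega$ and $A_n^2\to1/\omega^4$. The magnetic term then becomes a constant of order $\LQ^3/m_1m_2$, the same for all $n$ and $l$. The electric term becomes proportional to the moment of the chromoelectric correlation function which governs $P$-wave decays, and which has recently been calculated on the lattice \cite{lat}.

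Between the two limits the magnetic kernel is tightly constrained. For the lowest level of each partial wave,
\begin{equation}
\frac1{\omega+\langle\Delta V\rangle}\le K_{nl}(\omega)\le
\min\left\{\frac1{\omega+|E_n|},\ \Big\langle\frac1{\omega+\Delta V}\Big\rangle\right\}.
\label{bounds}
\end{equation}
The lower bound is Jensen's inequality. The upper bounds follow from $H\ge|E_n|$, and from $H\ge\Delta V$, which holds because $h_s-E_n\ge0$ in that partial wave. The last expression is the kernel obtained by treating the quarks as static, as in the Wilson-loop potential of Refs.~\cite{CO,CKO}.

As an illustration, take the $1P$ level of bottomonium with $m=4.8$ GeV, $\als=0.4$, $c_i=1$ and $\langle\als G^2\rangle=0.04$ GeV$^4$. The condensate formula gives $\Delta^M=3.7$ MeV, well above the data. If the same spectral weight lies at $\omega=1$ GeV, Eq.~(\ref{bounds}) gives $0.51$ to $0.56$ MeV. The $O(m\als^5)$ term is $-0.13$ MeV for these parameters. This is only a model of $\delta\rho_B$, but it shows that both the ultrasoft term and its dependence on $\omega$ matter at the present experimental accuracy.

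In summary, we have calculated the color-octet effect that remained from the list of Ref.~\cite{CO}, together with a chromomagnetic effect of the same order. Two things are still missing. First, Eqs.~(\ref{final}) and (\ref{Rfinal}) are the complete ultrasoft terms of their order, but not the complete corrections. The hard, soft and potential terms, which cancel the $\mu$-dependence, require among other things the three-loop spin-spin potential. Second, a numerical prediction for $\LQ\sim mv^2$ requires the functions $\rho_B$ and $\rho_E$. These do not depend on the heavy flavor or on the level, so a single determination of them would apply to every weakly coupled quarkonium state.

\begin{table}[h]
\caption{Integrands for the trapezoidal rule with step $\ln2$ in $\ln x$ or $\ln k$, for $\gamma=1/8$. Smaller arguments are negligible. Larger ones are summed using $p\simeq x^{-2}(1+\pi\xi/x-3.73/x^2)$, $f_1\simeq1+\pi\gamma/k$ and $f_2-f_1\simeq-(1+\pi\gamma/k)/4k^2$.}
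\begin{center}
\begin{tabular}{lrrrrrrrr}\hline\hline
$x$ or $k$ & $1/8$ & $1/4$ & $1/2$ & $1$ & $2$ & $4$ & $8$ & $16$\\ \hline
$x\,p(x)$ & 0.0000 & 0.0001 & 0.0072 & 0.1201 & 0.2977 & 0.2380 & 0.1295 & 0.0646\\
$k\,f_1(k)$ & 0.0000 & 0.0034 & 0.0655 & 0.4874 & 1.7229 & 4.0213 & 8.2059 & 16.3003\\
$k\,f_2(k)$ & 0.0004 & 0.0179 & 0.0141 & 0.2290 & 1.5575 & 3.9486 & 8.1725 & 16.2842\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
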